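\documentclass[preprint,11pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\Dgm{\operatorname{Dgm}}
\def\eps{\varepsilon}

\begin{document}
\begin{frontmatter}
\title{The persistence diagram of a Gaussian random field:\\ limit shape and recovery of the covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The mean Euler characteristic and the mean Euler integral of an isotropic Gaussian field depend on its covariance through a single number. Both are alternating sums over persistence diagrams, and we ask what the diagrams themselves contain. For every continuous stationary Gaussian field whose covariance tends to zero, we prove that the normalised diagram of each degree converges almost surely to a deterministic shape as the observation window grows. For smooth isotropic fields we compute the boundary of the degree zero shape near the diagonal, and for the Bargmann--Fock field we obtain it in closed form at all positive levels. The same formula gives the tail of the mean diagram, and it can be inverted. It follows that the mean persistence diagram determines the covariance near the origin, and determines the law of the field when the covariance is analytic away from the origin.
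\end{abstract}
\begin{keyword}
Random field, persistent homology, Euler integral, limit shape, inverse problem.
\MSC[2020] 60G15 \sep 60G60 \sep 60F10 \sep 55N31
\end{keyword}
\end{frontmatter}

\section{Introduction}

Take a function $g$ on $\R^n$ and lower a threshold $t$. Components of the set $\{g>t\}$ appear at local maxima and merge at saddles. Loops and cavities form, and are later filled in. Each such feature is born at some level $b$ and dies at a lower level $d$, and the pairs $(b,d)$ belonging to the $k$-dimensional features make up the \emph{persistence diagram} $\Dgm_k(g)$.

When $g$ is a Gaussian random field, certain signed sums over these diagrams have means that can be computed exactly. Much less is known about the diagrams themselves. This paper describes their outline, and shows that they retain information which the signed means lose.

\subsection{Persistence and Euler integration}

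The Euler characteristic of $\{g>t\}$ is the number of features alive at level $t$, those of degree $k$ being counted with sign $(-1)^k$. Integration over $t$ turns this count into an alternating sum of the lengths $b-d$, which, up to a normalisation, is the Euler integral of $g$ \citep{BB}.

Let $X$ be a smooth isotropic Gaussian field with unit variance and covariance $\rho(r)$. The mean Euler characteristic of $\{X>t\}$ per unit volume is
\begin{equation}\label{eq:ec}
(2\pi)^{-(n+1)/2}\lambda_2^{n/2}H_{n-1}(t)e^{-t^2/2},\qquad \lambda_2=-\rho''(0),
\end{equation}
where $H_{n-1}$ is a Hermite polynomial \citep{AT}. The mean Euler integral also involves only $\lambda_2$, and \citet{NA} proved that the fluctuations about it are asymptotically normal.

The programme of understanding the unsigned quantities was set out by \citet{ABBSW}. For Betti numbers there are now laws of large numbers \citep{Wig}, high level asymptotics \citep{Gayet} and central limit theorems \citep{BMM,HL,McA}. These results do not locate the points of the diagram, for which one has had to rely on simulation and on fitted formulae \citep{Feld}.

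\subsection{A motivating application}

Suppose that a signal is observed in Gaussian noise over a large region, and that the diagram of the observation is computed. Two questions arise.

The first is which points of the diagram can be blamed on the noise. The standard rule discards a band along the diagonal, of width twice the supremum of the noise \citep{Fasy}. One would like to know the region that the noise actually occupies.

The second is what the diagram says about the noise. Simulations motivated by cosmology show that Betti numbers, unlike \eqref{eq:ec}, change shape with the power spectrum \citep{Park,Pranav}, and this is a main reason for computing persistence there. It has not been known how much of the spectrum can be recovered. For point clouds the corresponding answer is rather negative, since suitably normalised diagrams appear to forget the sampling distribution \citep{BS}.

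\subsection{A limit shape and an inverse theorem}

Theorem~\ref{thm:shape} answers the first question. Observe $X$ through a smooth window of size $L$, and divide by $\sqrt{2n\log L}$. Then the diagram of degree $k$ converges almost surely to a deterministic set $S_k$, the closure of the union of the diagrams of all functions in the unit ball of the Cameron--Martin space of $X$. We assume only that $X$ is stationary and continuous and that its covariance tends to zero.

For smooth isotropic fields, Theorem~\ref{thm:boundary} shows that at positive levels near the diagonal $S_0$ is the region $\{I\le1\}$, where
\begin{equation}\label{eq:intro}
I(b,d)=d^2+\min_{0<r\le r_0}\frac{(b-d\rho(r))^2}{\frac12(1+\rho(2r))-\rho(r)^2}.
\end{equation}
For the Bargmann--Fock field, $\rho(r)=e^{-r^2/2}$, the entire part of $S_0$ with $0<d<b$ is
\[
b^2+\tfrac12d^2+b\sqrt{b^2-d^2}\le1 .
\]
Thus a bar with $d>0$ and $b>\sqrt{2/3}$ is not due to this noise, even if it lies deep inside the usual band.

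Our main result, Theorem~\ref{thm:inverse}, concerns the second question. The function $I$ also governs the tail of the mean diagram, and \eqref{eq:intro} is a Legendre transform in disguise. Inverting it expresses $\rho(2r)$ as a function of $\rho(r)$, and this relation determines $\rho$ near the origin up to a dilation. Consequently:
\begin{quote}
\emph{Two smooth isotropic Gaussian fields with the same mean persistence diagram in degree zero have the same covariance near the origin. If the covariances are analytic on $(0,\infty)$, the fields have the same law.}
\end{quote}
The analyticity condition holds for band-limited fields, for monochromatic waves, and for every covariance that is valid in all dimensions, including the Gaussian, Cauchy and Mat\'ern families. We do not know whether it can be dropped.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} collects the assumptions and the background on Gaussian measures and diagrams. The limit shape is established in Section~\ref{sec:shape}, and its boundary is computed in Section~\ref{sec:boundary}. Section~\ref{sec:mean} treats the mean diagram and the inverse theorem.

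\subsection{Acknowledgements}

Several ideas used below come from elsewhere. That the large excursions of a Gaussian process fill out the unit ball of its Cameron--Martin space goes back to \citet{Strassen}; see also \citet{CK}. The closest work on the topology of high excursions is that of \citet{AMS} and \citet{AS}, who reduce the existence of paths and holes to minimum norm problems. The limit of $I(1,d)$ as $d\uparrow1$ is an exponent familiar from the error in the Euler characteristic heuristic \citep{TTA}. Extreme points of diagrams of point clouds have been studied by \citet{BKS} and \citet{OB}. The last step of the inverse theorem is Koenigs' uniqueness argument for Schr\"oder's functional equation.

\section{Gaussian random fields and persistence diagrams}\label{sec:prelim}

Throughout, $n\ge2$, and $B(z,R)$ is a closed Euclidean ball. We write $C_0$ for the space of continuous functions on $\R^n$ that vanish at infinity, with norm $\|\cdot\|_\infty$. The space $C(\R^n)$ carries the topology of locally uniform convergence.

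\subsection{Admissible and regular Gaussian fields}

Let $X$ be a centred stationary Gaussian field with unit variance and covariance $\rho$. We write $\rho(x)=\E e^{i\langle\omega,x\rangle}$, where the random vector $\omega$ is distributed according to the spectral measure.

\begin{definition}
The field $X$ is \emph{admissible} if it has continuous sample paths and $\rho(x)\to0$ as $|x|\to\infty$. It is \emph{regular} if, in addition, it is isotropic and $\E|\omega|^6<\infty$.
\end{definition}

A regular field has $C^2$ sample paths. For such a field we write $\rho(r)$ for the covariance at distance $r$, and put $\lambda_{2j}=\E\omega_1^{2j}$. Since $n\ge2$ and the spectral measure has no atom at the origin, the law of $\omega_1$ has no atoms. Hence
\begin{equation}\label{eq:strict}
\lambda_4>\lambda_2^2,\qquad\lambda_2\lambda_6>\lambda_4^2,
\end{equation}
and, for $r>0$,
\[
V(r):=\tfrac12(1+\rho(2r))-\rho(r)^2=\operatorname{Var}(\cos\omega_1r)>0 .
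\]

\subsection{The Cameron--Martin space}

Let $\H$ be the reproducing kernel Hilbert space of $\rho$, with norm $\|\cdot\|$ and closed unit ball $\K$. With $\rho_x=\rho(\cdot-x)$ we have $\langle h,\rho_x\rangle=h(x)$, and so $\|h\|_\infty\le\|h\|$. Finite linear combinations of the $\rho_x$ are dense, and therefore $\H\subset C_0$ when $X$ is admissible. The set $\K$ is compact in $C(\R^n)$. The norm is invariant under translations, and under all rigid motions when $X$ is isotropic.

The norm of a linear functional on $\H$ is the spectral $L^2$ norm of its \emph{symbol}, that is, of its value on $e^{i\langle\omega,\cdot\rangle}$. In particular, for regular fields the derivatives of order at most three at a point are bounded functionals.

We use two standard facts \citep[Chapter 4]{Bog}. The first is the large deviation principle: for $F$ closed and $O$ open in $C(\R^n)$,
\begin{equation}\label{eq:ldp}
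\begin{split}
\limsup_{u\to\infty}u^{-2}\log\P(X/u\in F)&\le-\tfrac12\inf_{h\in F\cap\H}\|h\|^2,\\
\liminf_{u\to\infty}u^{-2}\log\P(X/u\in O)&\ge-\tfrac12\inf_{h\in O\cap\H}\|h\|^2 .
\end{split}
\end{equation}
The second is concentration: a functional of $X$ that is $\sigma$-Lipschitz along $\H$ exceeds its median by $\eps$ with probability at most $e^{-\eps^2/2\sigma^2}$.

\subsection{Diagrams of functions vanishing at infinity}

Fix a coefficient field, and let $g\in C_0$. For $k\ge1$ put $\mathsf H_k(t)=H_k(\{g>t\})$. Let $\mathsf H_0(t)$ be $H_0(\{g>t\})$ modulo the classes of unbounded components. This convention makes the region near infinity older than every component, so that all bars are finite.

For $t'<t$ the map $\mathsf H_k(t)\to\mathsf H_k(t')$ has finite rank, because a superlevel set of a compactly supported piecewise linear function fits between the two sets. The diagram $\Dgm_k(g)$ is therefore defined \citep{CSGO}. We treat it as a subset of the plane that contains the diagonal $\Delta$. Only finitely many of its points lie outside any given band around $\Delta$. Let $d_H$ be the Hausdorff distance for the maximum norm of the plane. The stability theorem \citep{CEH,CSGO} gives
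\begin{equation}\label{eq:stab}
d_H(\Dgm_k(g),\Dgm_k(g'))\le\|g-g'\|_\infty .
\end{equation}

In degree zero the diagram is described by the \emph{elder rule}. For $b>d>0$, the point $(b,d)$ belongs to $\Dgm_0(g)$ if and only if some component $U$ of $\{g>d\}$ has the following two properties. First, $\max_Ug=b$. Second, for every $t<d$, the component of $\{g>t\}$ containing $U$ also contains a point outside $U$ at which $g\ge b$. Note that the segment joining such a point to $U$ must pass through $\{g\le d\}$.

\begin{lemma}\label{lem:split}
If $g_1,\dots,g_m$ are continuous and compactly supported in disjoint open balls $B_1,\dots,B_m$, then $\Dgm_k(\sum_ig_i)=\bigcup_i\Dgm_k(g_i)$.
\end{lemma}

\begin{proof}
Let $g=\sum_ig_i$ and $W_i(t)=H_k(\{g>t\}\cap B_i)$. When $k=0$ and $t<0$, factor out the component that reaches $\partial B_i$. Inclusions induce maps $\bigoplus_iW_i(t)\to\mathsf H_k(t)$ which commute with changes of $t$.

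For $t\ge0$ these maps are isomorphisms, since $\{g>t\}$ lies in the union of the balls. For $t<0$ the set $\{g\le t\}$ is a disjoint union of compact sets $C_i\subset B_i$. Alexander duality \citep[Section 6.2]{Spanier} then identifies both sides, compatibly, with $\bigoplus_i\check H^{n-k-1}(C_i)$. The case $m=1$ shows that $W_i$ is the persistence module of $g_i$, and the diagram of a direct sum is the union of the diagrams.
\end{proof}

\section{A limit shape for the persistence diagram}\label{sec:shape}

Let $w:\R^n\to[0,1]$ be continuous, with compact support and maximum $1$. Define
\[
u_L=\sqrt{2n\log L},\qquad X_L(x)=\frac{w(x/L)X(x)}{u_L},\qquad S_k=\overline{\bigcup_{h\in\K}\Dgm_k(h)} .
\]
The taper $w$ avoids the spurious features that a sharp edge of the window would create.

\begin{theorem}\label{thm:shape}
Let $X$ be admissible, let $0\le k\le n-1$, and let $f\in C_0$ be a deterministic signal, possibly zero. Then, almost surely,
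\[
d_H\big(\Dgm_k(f+X_L),\ \Dgm_k(f)\cup S_k\big)\longrightarrow0\qquad\text{as }L\to\infty .
\]
\end{theorem}

In particular, the length of the longest bar of degree $k$ of $w(\cdot/L)X$, divided by $u_L$, converges almost surely to $\max\{b-d:(b,d)\in S_k\}$.

Locally, $X_L$ looks like an element of $\K$. Persistence is not local, however, and to deal with this we cut $X_L$ into pieces each of which is \emph{globally} close to an element of $\K$.

\subsection{Two supporting lemmas}

Say that $g$ is \emph{$(\eps,R)$-typical} if for every $z\in\R^n$ there is an $h\in\K$ with $|g-h|\le\eps$ on $B(z,R)$.

\begin{lemma}\label{lem:windows}
Fix $\eps,R>0$ and $h\in\K$. With probability tending to one,
\begin{enumerate}[(a)]
\item $X_L$ is $(\eps,R)$-typical;
\item there is a $z$ such that $|X_L(z+\cdot)-h|\le\eps$ on $B(0,R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the closed set of functions whose uniform distance from $\K$ on $B(0,R+\sqrt n)$ is at least $\eps$. Every element of $F\cap\H$ has norm at least $1+\eps$. By \eqref{eq:ldp}, $\P(X/u_L\in F)\le L^{-n(1+\eps)}$ for large $L$. A union bound over $O(L^n)$ lattice points shows that, with probability tending to one,
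\begin{equation}\label{eq:window}
\text{$X/u_L$ is within $\eps$ of $\K$ on every $B(z,R)$ that meets the support of $w(\cdot/L)$.}
\end{equation}
On such a ball $w(\cdot/L)$ is within $o(1)$ of a constant in $[0,1]$, and $\K$ is invariant under multiplication by such constants. Since $\eps$ is arbitrary, this proves (a).

For (b), by density we may take $h=\theta h_1$, where $\theta\in[0,1]$ and $h_1=\sum_jc_j\rho_{x_j}$ is a finite sum of unit norm. Enlarge $R$ so that all $x_j$ lie in $B(0,R)$. The field $Z(z)=\sum_jc_jX(z+x_j)$ is stationary with unit variance, and its covariance tends to zero.

Fix $\delta>0$ and a lattice on which the correlations of $Z$ are at most $\delta$. The set of $z$ with $|w(z/L)-\theta|<\delta$ contains at least $cL^n$ points of this lattice, for some $c>0$. By Slepian's inequality, with probability tending to one, one of these points satisfies $Z(z)\ge(1-\delta)u_L$. By \eqref{eq:window}, $X(z+\cdot)/u_L$ is within $\delta$ of some $h'\in\K$ on $B(0,R)$. (We apply \eqref{eq:window} on a larger multiple of the support of $w$, if necessary.) Then
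\[
\langle h',h_1\rangle=\sum_jc_jh'(x_j)\ge1-\delta-\delta\sum_j|c_j| ,
\]
and so $\|h'-h_1\|\le C\sqrt\delta$, with $C$ depending only on $h_1$. Taking $\delta$ small proves (b).
\end{proof}

Write $g^\eps=\operatorname{sign}(g)\,(|g|-2\eps)_+$, and call a point \emph{high} if $|g|\ge2\eps$ there.

\begin{lemma}\label{lem:pieces}
For every $\eps>0$ there is an $R$ with the following property. If $g$ is continuous, compactly supported and $(\eps,R)$-typical, then $g^\eps$ is a finite sum $\sum_ig_i$ of continuous functions such that
\begin{enumerate}[(a)]
\item the $g_i$ are compactly supported in disjoint open balls, of radius at most $R$, centred at high points;
\item each $g_i$ is within $4\eps$ of an element of $\K$ in the norm $\|\cdot\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R_0>0$ with $|\rho(x)|\le\eps^2/2$ for $|x|\ge R_0$, and an integer $N>2/\eps^2$. If $x_1,\dots,x_N$ are at mutual distances at least $R_0$, then for any choice of signs
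\[
\Big\|\frac1N\sum_j\pm\rho_{x_j}\Big\|^2\le\frac1N+\frac{\eps^2}2<\eps^2 .
\]
Hence no $h\in\K$ satisfies $|h|\ge\eps$ at all of these points.

Given $R_j$, choose $R_{j+1}\ge10R_j$ so large that the following holds.
\begin{quote}
$(\ast)$ If $h\in\K$ and $|h(x)|\le3\eps$ for $R_j<|x|\le R_{j+1}$, then some $h'\in\K$ satisfies $|h'-h|\le\eps$ on $B(0,R_j)$ and $|h'|\le3\eps$ outside $B(0,R_j)$.
\end{quote}
This is possible. Otherwise there would be counterexamples with $R_{j+1}\to\infty$, and a locally uniform limit point of these would serve as $h'$ for one of them. Put $R=R_{2N}$.

Let $z$ be a high point, and consider the annuli $\{R_j<|x-z|\le R_{j+1}\}$ for $0\le j<2N$. If each contained a high point, those with $j$ even would supply $N$ high points of $B(z,R)$ at mutual distances at least $R_0$. This is impossible for a typical $g$. So one of the annuli, with index $j(z)$ say, contains no high point.

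Now choose high points $z_1,z_2,\dots$ successively. At each stage take a high point not covered by the previous balls $B(z_i,R_{j(z_i)})$, with $j(z)$ as large as possible. For $l>i$ we have $|z_l-z_i|>R_{j(z_i)+1}\ge10R_{j(z_i)}$ and $j(z_l)\le j(z_i)$. Thus the process stops, and the balls $B(z_i,2R_{j(z_i)})$ are disjoint. Let $g_i$ equal $g^\eps$ on $B(z_i,R_{j(z_i)})$ and zero elsewhere. This gives (a).

For (b), take $h\in\K$ within $\eps$ of $g$ on $B(z_i,R)$. Then $|h|\le3\eps$ on the annulus chosen for $z_i$, and $(\ast)$, translated to $z_i$, provides an $h'\in\K$. We have $|g_i-h'|\le4\eps$ on $B(z_i,R_{j(z_i)})$, and $|g_i-h'|\le3\eps$ elsewhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:shape}}

By \eqref{eq:stab} we may assume that $f$ is supported in the interior of a ball $B(0,R_f)$. Let $D_L$ denote the distance in the theorem. We first show that $D_L\to0$ in probability.

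Fix $\eps>0$ and take $R$ from Lemma~\ref{lem:pieces}. With probability tending to one, $g=X_L$ is $(\eps,R)$-typical and has no high point in $B(0,R_f+R)$. The balls of Lemma~\ref{lem:pieces} then avoid $B(0,R_f)$, and Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:union}
\Dgm_k(f+g^\eps)=\Dgm_k(f)\cup\bigcup_i\Dgm_k(g_i).
\end{equation}
This set is within Hausdorff distance $2\eps$ of $\Dgm_k(f+X_L)$, and each $\Dgm_k(g_i)$ lies in the $4\eps$-neighbourhood of $S_k$. So every point of $\Dgm_k(f+X_L)$ is within $6\eps$ of $\Dgm_k(f)\cup S_k$.

For the reverse inclusion, note that $S_k\setminus\Delta$ is bounded. Hence there are finitely many $h\in\K$ whose diagrams together are $\eps$-dense in $S_k$. Fix one of them, and choose $R_h$ with $|h|<\eps$ outside $B(0,R_h)$. By Lemma~\ref{lem:windows}(b), with probability tending to one there is a $z$ such that $|g(z+\cdot)-h|\le\eps$ on $B(0,R_h+2R)$.

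All high points of $B(z,R_h+2R)$ then lie in $B(z,R_h)$. Consequently, the sum of those $g_i$ whose balls meet $B(z,R_h)$ equals $g^\eps$ on $B(z,R_h)$ and vanishes elsewhere. This sum is uniformly within $3\eps$ of $h(\cdot-z)$, and by Lemma~\ref{lem:split} its diagram is contained in \eqref{eq:union}. It follows that $D_L\le6\eps$ with probability tending to one.

Finally, \eqref{eq:stab} shows that $D_L$ is $u_L^{-1}$-Lipschitz along $\H$. Its median tends to zero, and so $\P(D_L>2\eps)\le L^{-n\eps^2}$ for large $L$. By the Borel--Cantelli lemma, $D_L\to0$ almost surely along $L_j=e^{\sqrt j}$. The same argument, with \e�qref{eq:window}, shows that the supremum of $|X|/u_{L_j}$ over $B(0,CL_j)$ is almost surely bounded in $j$, for any fixed $C$. Since $L_{j+1}/L_j\to1$ and $w$ is uniformly continuous, $\|X_L-X_{L_j}\|_\infty\to0$ uniformly in $L\in[L_j,L_{j+1}]$. One more use of \eqref{eq:stab} completes the proof. \qed

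\section{The boundary of the limit shape}\label{sec:boundary}

From now on $X$ is regular. For $b>d>0$ define
\[
I(b,d)=\inf\{\|h\|^2:\ h\in\H,\ (b,d)\in\Dgm_0(h)\}.
\]
This function is homogeneous of degree two.

\begin{theorem}\label{thm:boundary}
Let $X$ be regular.
\begin{enumerate}[(i)]
\item There are $r_0>0$ and $s_0\in(0,1)$ such that, in the sector $0<(1-s_0)b<d<b$,
\begin{equation}\label{eq:I}
I(b,d)=d^2+\min_{0<r\le r_0}\frac{(b-d\rho(r))^2}{V(r)} .
\end{equation}
\item If $\rho(r)=e^{-r^2/2}$, then $I(b,d)=b^2+\frac12d^2+b\sqrt{b^2-d^2}$ for all $b>d>0$.
\end{enumerate}
In each case $I$ is continuous and the infimum is attained. Hence $S_0$ coincides with $\{I\le1\}$ in the stated region.
\end{theorem}

The cheapest way to make a short, high bar turns out to be a symmetric pair of peaks with a saddle between them. The main work is to exclude every other configuration.

We identify $\R$ with the first coordinate axis, and write $x=(x_1,x_\perp)$. For $r,s>0$ put
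\[
J(r,s)=(1-s)^2+\frac{(1-(1-s)\rho(r))^2}{V(r)} .
\]
By orthogonal projection, $J(r,s)$ is the least value of $\|h\|^2$ subject to
\[
\tfrac12(h(r)+h(-r))=1,\qquad h(0)=1-s .
\]
The minimiser $h_{r,s}$ is a combination of $\rho_0$ and $\rho_r+\rho_{-r}$. It is thus even in $x_1$ and in $x_\perp$, and $h_{r,s}(\pm r)=1$.

\subsection{Four supporting lemmas}

Define
\[
a_0=\frac{\lambda_4}{\lambda_4-\lambda_2^2},\qquad c_0=\frac{2\lambda_2}{\lambda_4-\lambda_2^2},\qquad P=a_0-\tfrac12c_0\omega_1^2 .
\]
Then, using \eqref{eq:strict},
\begin{equation}\label{eq:P}
\E P=1,\qquad\E[P\omega_1^2]=0,\qquad\E[P\omega_1^4]=\frac{\lambda_4^2-\lambda_2\lambda_6}{\lambda_4-\lambda_2^2}<0 .
\end{equation}
Let $h_0(x)=\E[P\cos\langle\omega,x\rangle]$. This function belongs to $\H$, and $\|h_0\|^2=\E P^2=a_0$.

\begin{lemma}\label{lem:peak}
\begin{enumerate}[(a)]
\item The function $h_0$ has a strict local maximum at the origin, with value $1$. Its Hessian in the variables $x_\perp$ is negative definite there.
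\item If $h\in\H$ satisfies $h(0)\ge1$, $\partial_1^2h(0)\ge0$ and $\|h\|^2\le a_0$, then $h=h_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By isotropy, $\E[\omega_1^2\omega_i^2]=\lambda_4/3$ for $i\ge2$. The Hessian in $x_\perp$ at the origin is therefore $-c_0\lambda_4/3$ times the identity. As $h_0$ is even in $x_\perp$, we get $h_0(x)<h_0(x_1,0)$ for small $x$ with $x_\perp\ne0$. By \eqref{eq:P},
\[
h_0(x_1,0)=1+\tfrac1{24}\E[P\omega_1^4]\,x_1^4+o(x_1^4),
\]
and (a) follows. For (b), $\langle h,h_0\rangle=a_0h(0)+\frac12c_0\partial_1^2h(0)\ge a_0$. Hence $\|h-h_0\|^2\le\|h\|^2-a_0\le0$.
\end{proof}

The next lemma shows that, among three nearby points on a line, the symmetric position is the cheapest.

\begin{lemma}\label{lem:three}
There are $r_0,\eta>0$ with the following property. Suppose that $0<r\le r_0$, $|y|<r$ and $s>0$, and that $h\in\H$ satisfies $h(\pm r)\ge1$ and $h(y)\le1-s$. Then
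\[
\|h\|^2\ge\min\{J(r,s),\ a_0+\eta\}.
\]
Furthermore, $h_{r,s}\to h_0$ in $\H$ as $r\to0$ and $s/r^2\to0$.
\end{lemma}

\begin{proof}
Consider the functionals
\begin{align*}
M_{r,y}h&=\frac{(r+y/3)h(r)+(r-y/3)h(-r)}{2r},\\
D_{r,y}h&=\frac1{r^2-y^2}\Big(\frac{(r+y)h(r)+(r-y)h(-r)}{2r}-h(y)\Big).
\end{align*}
The second is the divided difference at $-r,y,r$. The first is a convex combination of $h(\pm r)$ whose barycentre is the centroid $y/3$ of the three points. Their symbols are
\[
m=\cos\omega_1r+\frac{iy}3\,\frac{\sin\omega_1r}{r},\qquad
\delta=-\omega_1^2\int_\Sigma e^{i\omega_1(t_1y+(2t_2+t_1-1)r)}\,dt_1dt_2 ,
\]
where $\Sigma=\{t_1,t_2\ge0,\ t_1+t_2\le1\}$. The latter is the Hermite--Genocchi formula. Both symbols extend continuously to $r=0$.

Put
\[
Q(r,y)=\|aM_{r,y}+cD_{r,y}\|^2=\E|am+c\delta|^2 .
\]
By reflection, $Q$ is even in $y$. Since $\lambda_6<\infty$, dominated convergence shows that $\partial_y^2Q$ is continuous in $(r,y,a,c)$, including at $r=0$. At $r=y=0$ and $(a,c)=(a_0,c_0)$ we have
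\[
am+c\delta=P,\qquad
\partial_y(am+c\delta)=\frac{i\omega_1P}3,\qquad
\partial_y^2(am+c\delta)=\frac{c_0\omega_1^4}{12}.
\]
By \eqref{eq:P}, $\E[\omega_1^2P^2]=-\frac12c_0\E[P\omega_1^4]$, and so at this point
\[
\partial_y^2Q=\tfrac29\E[\omega_1^2P^2]+\tfrac16c_0\E[P\omega_1^4]=\tfrac1{18}c_0\E[P\omega_1^4]<0 .
\]
An even concave function is largest at zero. Therefore
\begin{equation}\label{eq:Q}
Q(r,y)\le Q(r,0)\qquad\text{for $|y|<r$, $r$ small and $(a,c)$ near $(a_0,c_0)$.}
\end{equation}

Let $\Gamma_r$ be the Gram matrix of $M_{r,0}$ and $D_{r,0}$. It is continuous in $r$, and invertible at $r=0$. The least value of $\|h\|^2$ subject to $M_{r,0}h=1$ and $D_{r,0}h=q$ is
\[
j(r,q)=a+cq=Q(r,0),\qquad\text{where }(a,c)=(1,q)\Gamma_r^{-1},
\]
and the minimiser represents the functional $aM_{r,0}+cD_{r,0}$. Note that $j(r,s/r^2)=J(r,s)$. As $(r,q)\to(0,0)$ we have $(a,c)\to(a_0,c_0)$, and the symbol converges to $P$ in $L^2$. This proves the last assertion of the lemma.

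Choose $r_0,q_0>0$ so that, for $r\le r_0$ and $0\le q\le q_0$, the coefficients $a$ and $c$ are positive and \eqref{eq:Q} applies. Since $j(0,q_0)>a_0+2c_0q_0$, we may reduce $r_0$ so that $j(r,q_0)\ge a_0+\eta$ for $r\le r_0$, with $\eta=c_0q_0$.

Now let $h$ be as in the statement, and set $q=\min\{s/r^2,q_0\}$. Then $M_{r,y}h\ge1$ and $D_{r,y}h\ge q$. By \eqref{eq:Q},
\[
j(r,q)=a+cq\le\|h\|\,Q(r,y)^{1/2}\le\|h\|\,j(r,q)^{1/2}.
\]
Thus $\|h\|^2\ge j(r,q)$, which is the claim.
\end{proof}

We next minimise over $r$. Write
\[
J(r,s)=(1-s)^2+(A(r)+sB(r))^2,\qquad A=\frac{1-\rho}{\sqrt V},\qquad B=\frac\rho{\sqrt V},
\]
and define
\[
G(s)=\min_{0<r\le r_0}\,(A(r)+sB(r)),\qquad\hat J(s)=(1-s)^2+G(s)^2 .
\]

\begin{lemma}\label{lem:curve}
If $r_0$ is small enough, then for all small $s>0$ the minimum defining $G(s)$ is attained at a unique point $r(s)$. This point is continuous and increasing in $s$, and is of order $s^{1/4}$. The function $\hat J$ is continuous and strictly increasing near zero, with $\hat J(0+)=a_0$. Finally, $G$ is differentiable, and at $r=r(s)$,
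\begin{equation}\label{eq:invert}
\rho(r)=\frac{G'(s)}{G(s)+(1-s)G'(s)},\qquad V(r)=\frac1{(G(s)+(1-s)G'(s))^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F_p(r)=r^{-2p}\,\E(1-\cos\omega_1r)^p$ for $p=1,2$. The function $(1-\cos x)/x^2$ is bounded, as are its first two derivatives. Hence $F_1$ and $F_2$ are even $C^2$ functions, with
\[
F_1=\frac{\lambda_2}2-\frac{\lambda_4r^2}{24}+o(r^2),\qquad F_2=\frac{\lambda_4}4-\frac{\lambda_6r^2}{24}+o(r^2).
\]
Since $V=r^4(F_2-F_1^2)$, the functions $A$ and $\tilde B=r^2B$ are even, positive and $C^2$ near zero. Moreover,
\[
1+A^{-2}=\frac{F_2}{F_1^2}=\frac{\lambda_4}{\lambda_2^2}\Big(1-\Big(\frac{\lambda_6}{\lambda_4}-\frac{\lambda_4}{\lambda_2}\Big)\frac{r^2}6\Big)+o(r^2).
\]
So $1+A(0)^2=a_0$, and $A''(0)>0$ by \eqref{eq:strict}.

For small $r$ we have $B'<0$, and the function
\[
\sigma(r):=-\frac{A'(r)}{B'(r)}=\frac{r^3A'(r)}{2\tilde B(r)-r\tilde B'(r)}
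\]
satisfies $\sigma(0+)=0$ and $\sigma'(r)\sim2A''(0)r^3/\tilde B(0)$. Take $r_0$ so small that $B>0$, $B'<0$ and $\sigma'>0$ on $(0,r_0]$. Since $A'+sB'=|B'|(\sigma-s)$, the unique minimiser is $r(s)=\sigma^{-1}(s)$, which is of order $s^{1/4}$.

It follows that $G(0+)=A(0)$, and that $G'(s)=B(r(s))\to\infty$ as $s\to0$. This gives the assertions about $\hat J$. At $r=r(s)$ we also have $G+(1-s)G'=A+B=V^{-1/2}$, which gives \eqref{eq:invert}.
\end{proof}

We fix $r_0$ so that Lemmas~\ref{lem:three} and \ref{lem:curve} both hold.

\begin{lemma}\label{lem:lower}
For all small $s>0$, if $h\in\H$ and $(1,1-s)\in\Dgm_0(h)$, then $\|h\|^2\ge\hat J(s)$.
\end{lemma}

\begin{proof}
Suppose that there are $s_j\to0$ and $h_j$ with $(1,1-s_j)\in\Dgm_0(h_j)$ and $\|h_j\|^2<\hat J(s_j)$. Apply the elder rule. After a translation, $h_j$ has a local maximum of height $1$ at the origin. There is also a point $x_j$ with $h_j(x_j)\ge1$, joined to the origin within $\{h_j>1-2s_j\}$, such that the segment $[0,x_j]$ meets $\{h_j\le1-s_j\}$.

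If $|x_j|\le2r_0$, we move this segment by a rigid motion to an interval $[-r,r]$ and apply Lemma~\ref{lem:three}. This gives $\|h_j\|^2\ge\min\{\hat J(s_j),a_0+\eta\}$, which is false for large $j$.

Hence $|x_j|>2r_0$ for large $j$, and so $\max_{|x|=t}h_j\ge1-2s_j$ for all $t\le2r_0$. Let $h$ be a weak limit point of the $h_j$. Then $\|h\|^2\le a_0$, $h(0)=1$ and $\nabla h(0)=0$. Also $\max_{|x|=t}h\ge1$ for all $t\le2r_0$, so the origin is not a strict local maximum of $h$. The Hessian there is therefore not negative definite, and after a rotation $\partial_1^2h(0)\ge0$. By Lemma~\ref{lem:peak}(b), $h=h_0$. This contradicts Lemma~\ref{lem:peak}(a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:boundary}}

By homogeneity we may take $b=1$.

\medskip\noindent\emph{Part (i).} In view of Lemma~\ref{lem:lower}, it remains to show that, for small $s$, the function $h=h_{r(s),s}$ has $(1,1-s)$ in its diagram. Its squared norm is $\hat J(s)$.

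Since $s/r(s)^2\to0$, Lemma~\ref{lem:three} gives $h\to h_0$ in $\H$, and hence in $C^2$. By Lemma~\ref{lem:peak}, we can fix a ball $B_0$ about the origin on which $h_0\le1$ and the Hessian of $h_0$ in $x_\perp$ is negative definite, and such that $h_0<1$ on $\partial B_0$. For small $s$, the function $h$ is then concave and even on the disc $B_0\cap\{x_1=0\}$. So $h\le h(0)=1-s$ on this disc. Also, $h$ stays below a fixed level less than $1$ on $\partial B_0$.

Let $d'$ be the supremum of those $t$ for which the points $\pm r(s)$ lie in the same component of $\{h>t\}$. The disc and $\partial B_0$ separate these points, and so $d'\le1-s$. Joining them by a segment shows that $d'\to1$ as $s\to0$.

The components of $\{h>d'\}$ that contain $\pm r(s)$ are distinct, lie in $B_0$, and are mirror images of each other. Their common maximum $b'$ satisfies $b'\ge1$ and $b'\to1$. By the elder rule $(b',d')\in\Dgm_0(h)$, and Lemma~\ref{lem:lower} yields
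\[
\hat J(s)=\|h\|^2\ge b'^2\,\hat J(1-d'/b').
\]
But $1-d'/b'\ge s$, and $\hat J$ is strictly increasing. This forces $b'=1$ and $d'=1-s$.

\medskip\noindent\emph{Part (ii).} Let $\rho(r)=e^{-r^2/2}$ and $0<d<1$. Let $\kappa(d)$ be the infimum of $\|h\|^2$ over all $h\in\H$ and $r_1,r_2>0$ such that
\begin{equation}\label{eq:constraints}
h(-r_1)\ge1,\qquad h(r_2)\ge1,\qquad h(0)\le d .
\end{equation}
By the elder rule, $I(1,d)\ge\kappa(d)$.

Here $V=\frac12(1-\rho^2)^2$. With $\tau=\sqrt{1-d^2}$, we have the identity
\[
1-d\rho=\frac{1+\tau}2(1-\rho^2)+\frac{1+\tau}2\Big(\rho-\frac d{1+\tau}\Big)^2 .
\]
It follows that
\begin{equation}\label{eq:bf}
\kappa(d)\le\min_{r>0}J(r,1-d)=d^2+\tfrac12(1+\tau)^2=2-\tfrac12(1-\tau)^2 .
\end{equation}

The infimum $\kappa(d)$ is attained. Indeed, along a minimising sequence the $r_i$ stay away from zero, because $|\partial_1h|\le\|h\|$. They stay bounded, because $\|h\|^2\ge2/(1+\rho(r_1+r_2))$ and $\kappa(d)<2$. We can then pass to a weak limit.

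A minimiser has the form $h=\alpha_1\rho_{-r_1}+\alpha_2\rho_{r_2}-\gamma\rho_0$. The three multipliers are nonnegative, and they vanish for slack constraints. If $\alpha_i>0$, then $\partial_1h=0$ at the corresponding point. Otherwise a small displacement of that point would make its constraint slack. Since $h$ would still be optimal, it would lie in the span of the other two kernels, contradicting linear independence.

Write $\ell=r_1+r_2$. The conditions $\partial_1h(r_2)=0$ and $\partial_1h(-r_1)=0$ read, respectively,
\begin{equation}\label{eq:EL}
\alpha_1\ell\rho(\ell)=\gamma r_2\rho(r_2),\qquad\alpha_2\ell\rho(\ell)=\gamma r_1\rho(r_1).
\end{equation}
At least one $\alpha_i$ is positive, say $\alpha_2$. By the first equation, $\alpha_1$ and $\gamma$ are then both zero or both positive. In the former case $h(-r_1)<h(r_2)=1$, which is not allowed. So all three multipliers are positive, both equations in \eqref{eq:EL} hold, and \eqref{eq:constraints} holds with equalities.

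The equality $h(-r_1)=h(r_2)$ says that $(\alpha_1-\alpha_2)(1-\rho(\ell))=\gamma(\rho(r_1)-\rho(r_2))$. Substitute \eqref{eq:EL}, and write $r_1=r-y$ and $r_2=r+y$. We obtain
\[
(y\cosh ry-r\sinh ry)(1-e^{-2r^2})=2re^{-2r^2}\sinh ry .
\]
If $y\neq0$, this is $y\coth(ry)=r\coth(r^2)$. The left side is strictly increasing in $|y|$, and $|y|<r$, so there is no solution. Thus $y=0$, and equality holds in \eqref{eq:bf}. In particular, $\kappa$ is strictly decreasing.

It remains to check that the minimiser has $(1,d)$ in its diagram. It is even in $x_1$, and $h(x)=e^{-|x_\perp|^2/2}h(x_1,0)$. So $h\le d$ on the hyperplane $\{x_1=0\}$. If $h$ dropped below $d$ somewhere on $[-r,r]$, we would have $\|h\|^2\ge\kappa(d')>\kappa(d)$ for some $d'\in(0,d)$. If $h$ attained a value $b>1$, it would do so at two symmetric points of the axis, and we would have $\|h\|^2\ge b^2\kappa(d/b)>\kappa(d)$. Neither is possible, and the elder rule applies. Hence $I(1,d)=\kappa(d)=1+\frac12d^2+\sqrt{1-d^2}$. \qed

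\section{The mean persistence diagram}\label{sec:mean}

The mean diagram in degree zero can be defined directly on $\R^n$. For $g\in C(\R^n)$ and $x\in\R^n$, let $d_g(x)$ be the supremum of those $t<g(x)$ for which the component of $x$ in $\{g>t\}$ contains a point higher than $x$. Define
\[
\mu(E)=\E\,\#\big\{\text{local maxima $x\in[0,1)^n$ of $X$}:\ (X(x),d_X(x))\in E\big\}.
\]
This is the mean number of bars in $E$ per unit volume. Its total mass is the density of local maxima, which is finite by the Kac--Rice formula \citep{AT}.

Almost surely, distinct local maxima of $X$ have distinct heights. To see this, apply the uniqueness of the maximiser of a Gaussian process \citep[Lemma 2.6]{KP} to unions of two rational balls. The pairing above therefore agrees with the elder rule.

\subsection{The tail of the mean diagram}

\begin{theorem}\label{thm:tail}
Let $X$ be regular, and let $O$ be an open set whose closure $\bar O$ is a compact subset of $\{0<d<b\}$. Then
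\[
-\tfrac12\inf_OI\ \le\ \liminf_{u\to\infty}\frac{\log\mu(uO)}{u^2}\ \le\ \limsup_{u\to\infty}\frac{\log\mu(uO)}{u^2}\ \le\ -\tfrac12\inf_{\bar O}I .
\]
\end{theorem}

\begin{proof}
Choose $\beta>0$ with $d\ge\beta$ and $b-d\ge\beta$ on $\bar O$. We begin with a localisation. Let $h\in\H$ and $0<\eps<\beta/4$. Take a ball $B_0\supset[0,1]^n$ with $|h|<\eps$ off its interior. Take also a continuous, compactly supported $\chi:\R^n\to[0,1]$ that equals $1$ on $B_0$.

Suppose that $|g-h|<\eps$ on the support of $\chi$. Then $\|\chi g-h\|_\infty\le2\eps$, and $|\chi g|<\beta/2$ off the interior of $B_0$. So, for $t>\beta/2$, the components of $\{\chi g>t\}$ are exactly the components of $\{g>t\}$ that meet $B_0$, and they all lie in $B_0$.

For the lower bound, let $h$ have a point of its diagram in $O$, and take $\eps$ small. If $g=X/u$ is as above, then $\Dgm_0(\chi g)$ meets $O$ by \eqref{eq:stab}. Hence $X$ has a local maximum $x\in B_0$ with $(X(x),d_X(x))\in uO$. By stationarity, $\operatorname{Vol}(B_0)\,\mu(uO)$ is at least the probability that $|X/u-h|<\eps$ on the support of $\chi$. Now apply \eqref{eq:ldp}.

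For the upper bound, let $F$ be the closure in $C(\R^n)$ of the set of $g$ such that $(g(x),d_g(x))\in\bar O$ for some $x\in[0,1]^n$. If $h\in F\cap\H$, the localisation and \eqref{eq:stab} show that $\Dgm_0(h)$ has a point within $2\eps$ of $\bar O$, for every small $\eps$. So it has a point in $\bar O$, and $\|h\|^2\ge\inf_{\bar O}I$.

Let $N_u$ be the count in the definition of $\mu(uO)$. It vanishes unless $X/u\in F$. The segment between two of the maxima it counts contains a point at least $\beta u$ below the lower of the two. These maxima are therefore at distance at least $\beta u/\sup_{[0,1]^n}|\nabla X|$ from each other. For $u\ge1$ this gives
\[
N_u\le C\Big(1+\sup_{[0,1]^n}|\nabla X|\Big)^n ,
\]
and the right side has finite moments of all orders. By H\"older's inequality, $\mu(uO)\le C_p\,\P(X/u\in F)^{1-1/p}$ for every $p>1$. Apply \eqref{eq:ldp} and let $p\to\infty$.
\end{proof}

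\subsection{Recovering the covariance}

\begin{theorem}\label{thm:inverse}
Let $X$ and $\tilde X$ be regular fields on $\R^n$, with covariances $\rho$ and $\tilde\rho$.
\begin{enumerate}[(i)]
\item If they have the same limit shape $S_0$, then there is a $c>0$ such that $\rho(r)=\tilde\rho(cr)$ for all small $r$.
\item If they have the same mean diagram $\mu$, then $\rho(r)=\tilde\rho(r)$ for all small $r$.
\end{enumerate}
If $\rho$ and $\tilde\rho$ are real analytic on $(0,\infty)$, these identities hold for all $r$. In case (ii), $X$ and $\tilde X$ then have the same law.
\end{theorem}

\begin{proof}
Work in a sector in which Theorem~\ref{thm:boundary}(i) applies to both fields. There $S_0=\{I\le1\}$ and $I$ is homogeneous, so $S_0$ determines $I$. The measure $\mu$ also determines $I$, by Theorem~\ref{thm:tail} applied to shrinking discs and the continuity of $I$. In either case, therefore, the two fields have the same function
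\[
G(s)=\big(I(1,1-s)-(1-s)^2\big)^{1/2}
\]
for all small $s$.

By Lemma~\ref{lem:curve}, $r(s)$ runs through all small positive values as $s$ does. So \eqref{eq:invert} shows that for every small $r$ there is a small $\psi(r)$ with $\rho(r)=\tilde\rho(\psi(r))$ and $V(r)=\tilde V(\psi(r))$. Since $\rho(2r)=2V(r)+2\rho(r)^2-1$, it follows that
\[
\rho(2r)=\tilde\rho(2\psi(r)).
\]
Both covariances are strictly decreasing near zero. Hence $\psi=\tilde\rho^{-1}\circ\rho$ there, and $\psi(2r)=2\psi(r)$. Their second order expansions give $\psi(r)/r\to c:=(\lambda_2/\tilde\lambda_2)^{1/2}$ as $r\to0$. Therefore
\[
\psi(r)=\lim_{j\to\infty}2^j\psi(2^{-j}r)=cr ,
\]
which proves (i).

In case (ii), the same argument shows that $X$ and $\tilde X(c\,\cdot)$ have the same law on small balls. The density of local maxima of $X$ is then $c^n$ times that of $\tilde X$. These densities are the total masses of the two mean diagrams, so they are equal and finite. They are positive by Theorem~\ref{thm:tail}. Hence $c=1$. The last assertion follows by analytic continuation.
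\end{proof}

By Theorem~\ref{thm:shape}, the set $S_0$ can be read off almost surely from a single realisation. Part (i) thus says that one barcode, observed over growing windows, identifies an analytic covariance up to a dilation. For comparison, the mean Euler characteristic involves only $\lambda_2$, and the mean number of critical points of each index and height involves only $\lambda_2$ and $\lambda_4$ \citep{CS}. The remaining information is carried by the way in which persistence pairs the critical points.

Two matters are left open. Formula \eqref{eq:I} involves $\rho$ only on $[0,2r_0]$, so removing the analyticity assumption would require a different part of the diagram. Also, we have computed $S_k$ explicitly only for $k=0$ and positive levels. The rest of the limit shapes, including the constant for the longest bar, is given here only in the variational form of Section~\ref{sec:shape}.

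\end{document}
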